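\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathfrak M}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\fie}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\em #2}\par\smallskip}

\numberwithin{equation}{section}

\begin{document}
\title[Surfaces with $p_g=0$ and $K^2=6$]{Moduli and fundamental groups of surfaces with $p_g=0$, $K^2=6$ and bicanonical map of degree 2}
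\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a minimal surface of general type with $p_g=0$ and $K^2=6$. Mendes Lopes and Pardini showed that if the bicanonical map has degree 2, then $S$ has a genus 3 fibration with four or five double fibres. We prove that the degree of the bicanonical map and the number of double fibres are deformation invariants. The case of five double fibres is characterized by the fundamental group, and exactly three algebraic fundamental groups occur in it. The surfaces with either of the two larger groups are described completely: they form two irreducible connected components of the moduli space, of dimensions 5 and 3. The third group is realized by new examples.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a minimal surface of general type with $p_g=0$ and $K^2=6$, and let $\MM$ be the moduli space of these surfaces. The bicanonical map $\fie$ of $S$ is a morphism (\cite{Re}), and Mendes Lopes and Pardini proved in \cite{MP2} that its degree is 1, 2 or 4. Degree 4 characterizes the Burniat surfaces, which form a connected component of $\MM$ (\cite{MP1}). When the degree is 2, the main result of \cite{MP2} provides a hyperelliptic fibration $f\colon S\to\pp^1$ of genus 3, with four or five double fibres, whose hyperelliptic involution is the bicanonical involution $\si$. It is the only fibration coming from a fibration of $S/\si$ in rational curves (\cite[\S 3]{MP2}).

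Borrelli (\cite{Bo}) later obtained such a pencil for other values of the invariants, and showed that the surfaces are Du Val double planes. For $K^2=8$ the families are listed in \cite{Pa}. For $K^2=6$ these results do not say which families exist or how they lie in $\MM$. The fundamental groups of the three examples in \cite{MP2} are left undetermined in the tables of \cite{BCGP} and \cite{BCP}. Our results are as follows.

\begin{thm}\label{deform}
The degree of $\fie$ is constant on every connected component of $\MM$. On a component where it equals $2$, the number of double fibres of $f$ is also constant.
\end{thm}

Set $\T:=\langle \ga_1,\dots,\ga_5\mid \ga_1^2,\dots,\ga_5^2,\ \ga_1\cdots\ga_5\rangle$.

\begin{thm}\label{criterion}
For a minimal surface $S$ of general type with $p_g(S)=0$ and $K^2_S=6$ the following are equivalent:
\begin{enumerate}
\item $\fie$ has degree $2$ and $f$ has five double fibres;
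\item there is a surjection $\pi_1(S)\to\T$ with finitely generated kernel;
\item $S$ has a fibration with at least five multiple fibres.
\end{enumerate}
\end{thm}

\begin{thm}\label{types}
Let $S$ be as in Theorem \ref{criterion}. Then $S$ is of one of the following types, and all three types occur:
\begin{itemize}
\item[(I)] $\pi_1(S)$ is an extension of $\T$ by $\Z^2$, and $H_1(S,\Z)=\Z_2^2\times\Z_4^2$;
\item[(II)] $\pi_1(S)$ is an extension of $\T$ by $\Z_2$, and $H_1(S,\Z)=\Z_2^3\times\Z_4$;
\item[(III)] $\pi_1^{\rm alg}(S)$ is the profinite completion of $\T$, and $H_1(S,\Z)=\Z_2^4$.
\end{itemize}
The surfaces of types {\rm I} and {\rm II} are those given by Constructions {\rm I} and {\rm II} of \S\ref{constr}. They form two irreducible unirational connected components of $\MM$, of dimensions $5$ and $3$ respectively.
\end{thm}

In particular, each of these two components is singled out in $\MM$ by its fundamental group. Examples 2 and 3 of \cite{MP2} are special surfaces of type I. The groups of types I and II were found in \cite{BCGP}, on nodal product-quotient surfaces depending on 3 and 2 moduli. The surfaces of type III appear to be new. The classification remains incomplete in two respects: we do not determine the number of components of type III or their topological fundamental groups, and we do not list the components with four double fibres.

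Theorem \ref{criterion} is proved in Section \ref{fibration}. Section \ref{five} contains the classification part of Theorem \ref{types}, and Section \ref{four} the proof of Theorem \ref{deform}. The examples of Section \ref{examples} complete the proof of Theorem \ref{types}.

\medskip
\noindent{\bf Notation and conventions.} The ground field is $\C$. The symbols $\equiv$ and $\sim$ stand for linear and numerical equivalence. We write $X$ for the canonical model of $S$, and $F$ for a general fibre of $f$. Superscripts $\pm$ denote the eigenspaces of $\si$.

\section{The fibration}\label{fibration}

\subsection{Preliminaries}
Let $f\colon S\to\pp^1$ be a fibration with $n\ge4$ multiple fibres, lying over $p_1,\dots,p_n$, and let $\B$ be its orbifold base. Write $\B=[C/G]$, with $C$ a smooth curve and $G$ a finite group. The normalization $\wt S$ of $S\times_{\pp^1}C$ is an \'etale $G$-cover of $S$, and $\wt S\to C$ has no multiple fibres. We denote its canonical model by $\wt X$. A bundle or a family over $\B$ is a $G$-equivariant one over $C$, and its sections are the invariant sections. Degrees and intersection numbers are divided by $|G|$, so that we may enlarge $C$ at will. We set $K_f:=K_S-f^*K_\B$.

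Assume that all the multiplicities are 2. The {\em signs} of a bundle $\mathcal E$ at $p_i$ are the eigenvalues of the stabilizer on the fibre of $\mathcal E$. If $k$ is the total number of minus signs, then
\begin{equation}\label{RR}
\chi(\mathcal E)=\operatorname{rk}\mathcal E+\deg\mathcal E-k/2 .
\end{equation}
A line bundle is determined by its signs and its degree, which lies in $\frac12\Z$. Each $p_i$ has degree $\frac12$. The bundle $K_\B$ has degree $\frac n2-2$, and all its signs are minus.

The image $N$ of $\pi_1(F)$ in $\pi_1(S)$ is the kernel of the surjection $\pi_1(S)\to\pi_1(\B)$. We denote by $\overline N$ its closure in $\pi_1^{\rm alg}(S)$.

\subsection{The relative canonical map}
We use the multiplication map of the relative canonical algebra, as in \cite{CP} and \cite{Mu}. No assumption on the singular fibres is needed here.

\begin{prop}\label{structure}
Assume that $p_g(S)=0$, $K_S^2=6$ and $n\ge5$. Then:
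\begin{enumerate}
\item the multiple fibres are five double fibres, $F$ is hyperelliptic of genus $3$, and $\fie$ is composed with the hyperelliptic involution $\si$;
\item $V:=f_*K_f$ has degree $\frac12$ and signs $(+,+,-)$ at every $p_i$;
\item $X$ is a finite double cover of a normal conic bundle $\Si\subset\pp(V)$, defined by some $Q\in H^0(S^2V)$. If $H$ is the tautological bundle, the cover is given in $H^2\otimes K_\B^{-1}$ by an equation $y^2=\beta$, with $\beta\in H^0(\Si,H^4\otimes K_\B^{-2})$.
\end{enumerate}
\end{prop}
\begin{proof}
The proof has three steps.

\step1{$F$ is hyperelliptic of genus $3$.}
Let $g$ be the genus of $F$. Arakelov's inequality $K_f^2\ge0$ reads $6\ge4(g-1)\deg K_\B$. Since $\deg K_\B\ge\frac12$ and the multiplicities divide $g-1$, the only possibility is $g=3$ with five double fibres. Then $K_f^2=2$ and $\deg V=\frac12$, and $V_2:=f_*(2K_f)$ has rank 6 and degree $\frac52$.

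The stabilizer of a point of $C$ over $p_i$ acts freely on the fibre of $\wt S$. So the equivariant Euler characteristic of a line bundle on this fibre is a multiple of the regular representation. It follows that $V$ has signs $(+,+,-)$ and that $V_2$ has three signs of each kind. On the other hand $S^2V$ has degree 2 and four plus signs. The determinant of the multiplication map $S^2V\to V_2$ is therefore a section of a line bundle of degree $\frac12$ that vanishes at all five points. Hence it is zero, and $F$ is hyperelliptic.

\step2{The kernel $L$ of $S^2V\to V_2$ is trivial, $V_2^+=S^2V/L$ and $V_2^-=K_\B$.}
The subbundle $L$ defines a conic bundle $\Si\subset\pp(V)$ with smooth general fibre. Its discriminant has degree $1-3\deg L$, so $\deg L\le0$.

In terms of a local coordinate $t$ on $C$ and a suitable basis of $V$, the equation of $\Si$ is $x_0^2+t^ax_1^2+t^bx_2^2=0$ with $a\le b$. We have $a\le1$, for otherwise $x_0/t$ would be a regular section of $K_f$. So $\Si$ has only rational double points.

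Let $\pi\colon S'\to\Si$ be a resolution of the relative canonical map of $\wt S$. Then $K_{S'/C}-\pi^*K_{\Si/C}$ and $K_{S'/C}-\pi^*H$ are effective. By adjunction, $K_{\Si/C}+H$ is the pull back of $\det V\otimes L^{-1}$. Adding the two divisors, we obtain a non zero map
$$y\colon\det V\otimes L^{-1}\to V_2 .$$
On $F$ it vanishes at the Weierstrass points, so its image lies in the line bundle $V_2^-$. Therefore
$$\tfrac52=\deg V_2^++\deg V_2^-\ge(2-\deg L)+(\tfrac12-\deg L).$$
This forces $\deg L=0$, $V_2^+=S^2V/L$ and $V_2^-=\det V\otimes L^{-1}$. As $V_2^+$ has at most three plus signs at each $p_i$, all the signs of $L$ are plus. So $L$ is trivial and $V_2^-=\det V=K_\B$.

\step3{Conclusion.}
We have $H^0(2K_S)^-=H^0(K_\B^3)=0$, so $\fie$ is composed with $\si$. Since $|2K_S|$ is free, $2K_f$ is generated by $V_2^+$, and hence $K_f$ is generated by $V$. Thus $\pi\colon\wt X\to\Si$ is a finite morphism of degree 2, whose ramification divisor is the divisor of $y$. The section $y^2$ is $\si$-invariant and descends to $\beta$.
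\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (1) implies (2). A surjection with finitely generated kernel from $\pi_1(S)$ onto a hyperbolic orbifold surface group is induced by a fibration whose orbifold base is of that type (\cite[Theorem 4.14]{Ca}). So (2) implies (3).

If (3) holds, then $\fie$ is not birational by Proposition \ref{structure}. The fundamental group of a Burniat surface is virtually abelian (cf. \cite{In}, \cite{BCP}) and cannot map onto $\T$. Hence $\deg\fie=2$, and the given fibration is $f$ by the uniqueness recalled in the Introduction.
\end{proof}

We keep the hypotheses of Proposition \ref{structure} until the end of Section \ref{five}. Let $u$ be the numerical class of half a double fibre, and let $D$ be the divisor of $y$ on $S$. Then
$$K_Su=2,\qquad D\sim2K_f-u\sim2K_S-3u,\qquad Du=4,\qquad DK_f=2,\qquad D^2=0 .$$
The horizontal components of $D$ have multiplicity 1 and are fixed pointwise by $\si$.

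\begin{lem}\label{nef}
The divisor $D$ is nef and connected, and its numerical class is primitive. Its vertical components are $-2$-curves.
\end{lem}
\begin{proof}
For a vertical curve $\Ga$ we have $D\Ga=2K_S\Ga\ge0$. Let $\Ga$ be a horizontal component of $D$. Then $\Ga^2\le D\Ga$ and $u\Ga\le4$, and the Hurwitz formula for $\Ga\to\B$ gives
$$0\le2(K_f\Ga+\Ga^2)=D\Ga+u\Ga+2\Ga^2 .$$
Moreover $D\Ga$ and $u\Ga$ have the same parity. So $D\Ga<0$ implies $D\Ga=\Ga^2=-1$ and $u\Ga=3$. But then $K_S\Ga=4$, against the adjunction formula. Hence $D$ is nef. It is orthogonal to all its components, so the vertical ones are $-2$-curves.

By adjunction $u$ is not divisible by 2, hence neither is $D$. Since $Du=4$, the class of $D$ is primitive. By the index theorem a connected component of $D$ is numerically $\lambda D$ with $0<\lambda\le1$, and so $\lambda=1$.
\end{proof}

\begin{lem}\label{stable}
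If $\overline N$ is finite, then $V$ is stable.
\end{lem}
\begin{proof}
A line subbundle of degree $a$ gives an effective divisor of class $K_f-2au$. Intersecting with $D$ we get $2-8a\ge0$, so $a\le0$.

A quotient line bundle has degree $\ge0$ by Fujita's semipositivity theorem. If the degree is 0, the quotient is trivial on a suitable $C$, and then $q(\wt S)>g(C)$. In that case $N$ has infinite image in $H_1(\wt S,\Z)$, contrary to the assumption. So the degree is at least $\frac12$. As $V$ has slope $\frac16$, it is stable.
\end{proof}

\section{The case of five double fibres}\label{five}

\subsection{Two constructions}\label{constr}
Each construction produces a surface with an action of a finite group $G$. We keep only the parameters for which the action is free and the surface has at most rational double points. These are open conditions, and $X$ is defined to be the quotient.

\medskip
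\noindent{\bf Construction I.} Write $\Z_2^2=\{0,\eta_1,\eta_2,\eta_3\}$ and $G=\Z_2^2\times\langle\iota\rangle\cong\Z_2^3$. Let $C\to\pp^1$ be the $G$-cover branched at five points with monodromies $\eta_1,\eta_2,\eta_3,\iota,\iota$. It has genus 3, and $\iota$ is its hyperelliptic involution. Let $G$ act faithfully on an elliptic curve $E$, with $\Z_2^2$ acting by translations and $\iota$ by $-1$.

Choose an equivariant isomorphism $C/\iota\cong E/\iota=\pp^1$. Let $\LL$ be the pull back to $C\times E$ of the line bundle of the diagonal of $\pp^1\times\pp^1$, with its natural linearization twisted by the character with kernel $\Z_2^2$. If $q_j$ is the quadratic form vanishing at the fixed points of $\eta_j$ on $\pp^1$, the invariant sections of $\LL^2$ are spanned by the three products $q_j(z)q_j(x)$. We take the double cover of $C\times E$ defined in $\LL$ by
$$w^2=c_1q_1(z)q_1(x)+c_2q_2(z)q_2(x)+c_3q_3(z)q_3(x),\qquad c\in\pp^2 .$$

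\medskip
\noindent{\bf Construction II.} Let $\nu\colon\pp^1\to\pp^1$ have degree 3 and four simple branch points $p_1,\dots,p_4$. Let $r$ be a point such that $p_5:=\nu(r)$ is not a branch point. We regard $\nu$ as an \'etale cover of $\B$, so that $r$ is an orbifold point, of degree $\frac12$. Set
$$V:=\nu_*\OO(r),\qquad W:=\nu_*\OO(2r)=\nu_*\OO_{\pp^1}(1)\subset S^2V .$$
Choose $Q\ne0$ in $H^0(W)=H^0(\OO_{\pp^1}(1))$. As a section of $W$ it has no zeros, so $U:=W/Q$ is a bundle of rank 2 and degree 1. We take the double cover $y^2=\beta$ of the conic bundle $Q=0$, as in Proposition \ref{structure}, where $\beta$ is given up to a scalar by the following lemma.

\begin{lem}\label{unique}
One has $h^0(S^2U\otimes K_\B^{-2})=1$.
\end{lem}
\begin{proof}
The signs of $U$ are $(+,-)$ at $p_1,\dots,p_4$ and $(+,+)$ at $p_5$, so \eqref{RR} gives $\chi=1$. For the upper bound we may forget $p_5$ and pull back to the elliptic double cover branched at $p_1,\dots,p_4$. There $W$ becomes the direct image $W'$ of a line bundle of degree 2 under an \'etale triple cover. So $W'$ is semistable of rank 3 and degree 2, hence stable. Its quotient $U'$ has degree 2 and is therefore semistable. For a line bundle $A$ of degree 1 we have $\dim\operatorname{Hom}(W',A)=1$, so $U'\not\cong A\oplus A$. By Atiyah's classification, $U'$ has only one traceless endomorphism up to scalars. Since $S^2U\otimes K_\B^{-2}$ pulls back to the bundle of traceless endomorphisms of $U'$, the lemma follows.
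\end{proof}

\subsection{The classification}
We make repeated use of the following remark. Let $S'\to S$ be the \'etale cover, possibly infinite, given by a characteristic subgroup of $\pi_1(S)$. Let $F'$ be a component of the preimage of $F$, and let $N'$ be the image of $N$ in the covering group. Then $F'\to F/\si=\pp^1$ is Galois, and its group consists of $N'$ and of the lifts of $\si$ that preserve $F'$. Since $\pp^1$ is simply connected, this group is generated by the lifts of $\si$ that have a fixed point on $F'$. We call them the {\em inertia involutions}.

By Lemma \ref{nef}, the image $R$ of $D$ in $X$ is fixed pointwise by $\si$. So each connected component of the preimage of $R$ is fixed pointwise by exactly one lift of $\si$, and no other lift has a fixed point on it.

\begin{prop}\label{typeI}
If $\overline N$ has more than two elements, then $X$ is given by Construction {\rm I}.
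\end{prop}
\begin{proof}
We first find a second fibration, and then read off the equation from it.

\step1{A multiple $mD$ is a fibre of a fibration $g\colon S\to\pp^1$ whose orbifold base $\B'$ has $\deg K_{\B'}=0$.}
Choose $S'$ finite over $S$ with $|N'|>2$. The set of inertia involutions is stable under conjugation. If it had at most two elements, they would commute and generate a group of order at most 4. So the preimage of $D$ has at least three connected components. By the index theorem their classes are proportional.

Totaro proved in \cite[Theorem 2.1]{To} that three or more disjoint connected effective divisors with proportional classes are rational multiples of fibres of a fibration. This gives a fibration $S'\to B'$, which descends to $g$. As $D$ is primitive, the multiplicity of every fibre of $g$ divides $m$. The Galois cover $B'\to\pp^1$ has at least three points over $g(D)$, and its ramification indices divide the multiplicities.

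If $\deg K_{\B'}<0$, then either $g$ has at most two multiple fibres, or the multiplicities are $(2,2,m)$. In both cases $B'$ has at most two points over $g(D)$. So $\deg K_{\B'}\ge0$. The map $g|_F$ has degree $8m$, and the Hurwitz formula gives $4\ge8m\deg K_{\B'}$. Since $m\deg K_{\B'}$ is an integer, it is zero.

\step2{$F$ is a double cover of a fixed elliptic curve $E$, on which $\T$ acts.}
Now let $S'$ be the universal cover. The fibration $g$ lifts to a map $S'\to\C$ with connected fibres, and the preimage of $D$ is a sum of distinct fibres. The lifts of $\si$ act on $\C$. An inertia involution fixes pointwise a component of multiplicity 1 of a fibre, so it acts on $\C$ as a half turn. Hence $N$ acts through a group $\Lambda$ of translations. We get a non constant map $F\to E:=\C/\Lambda$, say of degree $d$. So $E$ is an elliptic curve, and for a suitable origin $\si$ acts on it as $-1$.

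The eight points of $D\cap F$ are the pull back of a subset $T\subset E[2]$, namely the set of points lying over $g(D)$. So $d\,|T|=8$. The half turns with centres over $T$ generate $\Lambda\rtimes\{\pm1\}$, so $|T|\ge3$. Therefore $T=E[2]$ and $d=2$.

The group $\T=\pi_1(S)/N$ acts on $E$ and preserves $T$. So $\ga_i$ acts as $x\mapsto\zeta_ix+\eta_i$, with $\zeta_i=\pm1$ and $\eta_i\in E[2]$.

\step3{The equation of $X$.}
For $C$ large enough we obtain an equivariant map $\wt X\to C\times E$ of degree 2. It is finite, since a curve orthogonal to $D$ and $u$ is orthogonal to $K_S$. Let $\LL'$ be the linearized line bundle that defines this double cover, and let $p$ be the projection onto $C$. Then
$$V=V_0\oplus V_1,\qquad V_1=V_0\otimes p_*\LL',$$
where $V_0$ is the line bundle of degree 0 with signs $\zeta_i$. Ratios of holomorphic forms on $F$ are $\si$-invariant, so $\LL'|_E$ defines the map $E\to E/\pm1$. Thus $\pp(V_1)=C\times(E/\pm1)$, with the diagonal action.

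Since $V$ has signs $(+,+,-)$, for every $i$ either $\zeta_i=1$ and $\eta_i\ne0$, or $\zeta_i=-1$ and $\eta_i=0$. We have $\prod\zeta_i=1$ and $\sum\eta_i=0$, and some $\zeta_i$ is $-1$ because $q(S)=0$. So, up to order, $\ga_1,\ga_2,\ga_3$ act as the three non trivial translations and $\ga_4,\ga_5$ act as $-1$. We may therefore take $G$ and $C$ as in Construction I.

Both $V_1$ and $V_0\otimes p_*\LL$ have degree $\frac12$ and signs $(+,+)$ at $p_4$ and $p_5$. So $\LL'$ and $\LL$ differ by a line bundle on $\B$ of degree 0 with plus signs at $p_4,p_5$, that is, by a character of $\Z_2^2$. There are four equivariant isomorphisms $C/\iota\to E/\iota$, and the equations of their graphs are eigenvectors for the four different characters. Hence $\LL'=\LL$ for one of the four choices.
\end{proof}

\begin{prop}\label{typeII}
If $\overline N$ has two elements, then $X$ is given by Construction {\rm II}.
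\end{prop}
\begin{proof}
The branch curve determines a family of nets of conics, which we show to be locally constant.

\step1{There is a subbundle $W\subset S^2V$ of rank $3$ and degree $1$ that contains $Q$ and whose fibres are nets without base points.}
Choose $S'$ finite over $S$ with $|N'|=2$, large enough for the base of the Stein factorization of $S'\to\pp^1$ to serve as $C$. Then $S'\to\wt S$ has degree 2. There are two inertia involutions, and their product is the involution of this double cover. So they divide the preimage of $R$ in $\wt X$ into two disjoint curves $R_1$ and $R_2$. The group $G$ preserves this decomposition, and it exchanges the two curves because $R$ is connected. By the index theorem $R_1\sim R_2$.

The curve $\beta=0$ is thus the disjoint union of two Cartier divisors $B_1$ and $B_2$, both numerically equivalent to $2H-u$. The bundle $H^2(-B_i)$ has degree 0 on every component of every fibre of $\Si$, so it is the pull back of a line bundle $U_i$ on $C$, of degree $\frac12$. The equations of the $B_i$ give a map $U_1\oplus U_2\to V_2^+$. It is injective on each fibre, because $B_1\cap B_2=\emptyset$. Its image $U$ is $G$-invariant, and $\beta$ is a section of $S^2U\otimes K_\B^{-2}$. We let $W$ be the preimage of $U$ in $S^2V$.

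\step2{The fibres of $W$ are of the form $\langle x_1^2,x_2^2,x_3^2\rangle$.}
By Lemma \ref{stable} and the orbifold form of the Narasimhan--Seshadri theorem (\cite{MS}), $V$ has a projectively flat unitary connection with irreducible monodromy $\T\to PU(3)$. The bundles $W$ and $S^2V$ both have slope $\frac13$, so $W$ is parallel.

A net without base points generates a complete intersection ideal with socle in degree 3. By Macaulay duality, it is the space of conics apolar to a unique cubic curve $\Phi$ in the dual plane. This cubic is invariant under the monodromy, and so is the span of its singular locus. Hence $\Phi$ is either smooth or a triangle.

Each $\ga_i$ acts on the plane as a non trivial involution, so it has a line of fixed points. If $\Phi$ were smooth, each $\ga_i$ would thus act as $-1$ on $H^0(K_\Phi)$, which contradicts $\ga_1\cdots\ga_5=1$. So $\Phi$ is a triangle, and the net has the stated form.

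\step3{The equation of $X$.}
The monodromy permutes the three lines $\langle x_j\rangle$ transitively. So $V=\nu_*M$ and $W=\nu_*M^2$, where $\nu$ is a connected \'etale triple cover of $\B$ and $M$ is a line bundle of degree $\frac12$. By the Hurwitz formula four of the $\ga_i$ act as transpositions, the remaining one, say $\ga_5$, acts trivially, and the covering curve is rational. Comparing with the signs of $V$, we see that $M$ has exactly one minus sign, at a point $r$ over $p_5$. So $M=\OO(r)$. Finally $Q\in H^0(W)$, and $\beta$ is the section of Lemma \ref{unique}.
\end{proof}

\noindent{\bf Remark:} An automorphism of $S$ other than $1$ and $\si$ that preserves every fibre of $f$ splits $V$ into eigenbundles. By Lemma \ref{stable} and Proposition \ref{typeI}, this happens only in Construction I. In particular, Examples 2 and 3 of \cite{MP2} are given by that construction.

\section{The case of four double fibres}\label{four}

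\begin{prop}\label{vanishing}
If $\fie$ has degree $2$ and $f$ has four double fibres, then $H^1(T_S)^-=0$.
\end{prop}
\begin{proof}
Let $Y$ be the minimal resolution of $S/\si$, with nodal curves $C_1,\dots,C_{10}$, and let $2L\equiv B_0+\sum C_j$ define the double cover. In this proof $G$ denotes the fibre of the ruling of $Y$ induced by $f$. We are in the case $r=3$ of \cite[\S 3]{MP2}, where the following facts are established:
\begin{itemize}
\item $K_Y^2=B_0^2=-4$ and $K_YB_0=8$;
\item $GC_j=0$ for all $j$, and $B_0+C_1+C_2$ is divisible by 2;
\item $M:=3K_Y+B_0$ is nef, with $M^2=8$;
\item $K_Y+M\equiv2G+Z$, with $Z\ge0$ and $MZ=GZ=0$.
\end{itemize}

The involution $\si$ has 10 isolated fixed points, and its fixed curve $R$ has $R^2=-2$ and $K_SR=6$. By the holomorphic Lefschetz formula, the alternating trace of $\si$ on $H^*(T_S)$ is $-5+\frac12(e(R)-R^2)=-6$. Since $\chi(T_S)=2$, we get $h^2(T_S)^--h^1(T_S)^-=4$. By duality it suffices to prove that
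\begin{equation}\label{goal}
h^0(\Omega^1_S\otimes K_S)^-\le4 .
\end{equation}

\step1{The structure of $Y$.}
Contract successively the $-1$-curves orthogonal to $M$. They lie in $Z$, so they are vertical. Let $\psi\colon Y\to Y_0$ be the resulting morphism. The image $Z_0$ of $Z$ is zero: otherwise, by the index theorem, it would have a component meeting $Z_0$ negatively, and this would be one more curve to contract. So $M\equiv\psi^*(2G-K_{Y_0})$, and $K_{Y_0}^2=0$. Thus $\psi$ blows up four points $x_i$, possibly infinitely near. If $E_i$ are the total exceptional divisors, then
\begin{equation}\label{B0}
B_0\equiv\psi^*(2G-4K_{Y_0})-3(E_1+\dots+E_4).
\end{equation}

Since $MC_j=GC_j=K_YC_j=0$, each $C_j$ is either disjoint from the exceptional locus or of the form $E_a-E_b$. Reducing \eqref{B0} modulo 2, we may assume that $C_1=E_1-E_2$ and $C_2=E_3-E_4$. The other eight curves are then disjoint vertical $-2$-curves on $Y_0$, which has Picard number 10. So the singular fibres of $Y_0$ are four fibres of the form $C_j+2A+C_k$, with $A$ a $-1$-curve. Contracting the eight curves, we obtain the quotient $\Si_0$ of a $\pp^1$-bundle $P\to C$ by an involution with isolated fixed points. Here $C$ is the elliptic double cover of $\B$.

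Up to symmetry, either $x_1$ and $x_3$ are distinct points of $Y_0$, or $x_3$ lies on the exceptional curve over $x_2$ and not on $C_1$. In the second case $x_4$ is not on the strict transform of that exceptional curve. Otherwise $E_2-E_3-E_4$ would be a component of $B_0$, by \eqref{B0}, whereas the components of $B_0$ have even self-intersection.

So all the $x_i$ lie on a smooth germ of curve $\Ga$, with two components in the first case and one in the second. Let $\Theta\subset\Ga$ be the scheme $x_1+x_3$ in the first case and $2x_1$ in the second. Notice that $K_Y+L+E_2+E_4$ is a pull back from $Y_0$, and that $\psi_*\OO_Y(-E_2-E_4)$ is the ideal of $\Theta$.

\step2{Twisted forms on $\Si_0$.}
Let $\M$ be the linearized line bundle on $P$ determined by $K_Y+L$. By \eqref{B0}, $K_{P/C}\otimes\M$ comes from a line bundle of degree 1 on $\B$. At the fixed points of $P$ both $K_{P/C}$ and $\M$ have sign minus, so this line bundle is $\OO_{\pp^1}(1)$. We get an exact sequence
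\begin{equation}\label{seq}
0\to K_\B\otimes\M\to\Omega^1_P\otimes\M\to\OO_{\pp^1}(1)\to0 .
\end{equation}

Riemann--Roch on $P$ gives $\chi(P,\M)=6$, and $h^2(P,\M)=0$. The invariant and anti-invariant sections are $H^0(\Si_0,\M)$ and $H^0(\Si_0,K_\B\otimes\M)$. Those vanishing on $\Theta$ give canonical forms on $S$ and on the \'etale double cover $\wt S$ respectively. By \cite[Corollary 2.2]{MP1} we have $12=K^2_{\wt S}\ge16(q(\wt S)-1)$, so $q(\wt S)=1$ and $p_g(\wt S)=2$. Hence the two spaces have dimensions at most 2 and 4, and equality must hold. It follows that $H^1(P,\M)=0$ and that $H^0(\Si_0,K_\B\otimes\M)$ maps onto $\OO_\Theta$. By \eqref{seq}, the space $I$ of invariant sections of $\Omega^1_P\otimes\M$ has dimension 6 and maps onto $H^0(\OO_{\pp^1}(1))$.

An element of $H^0(\Omega^1_S\otimes K_S)^-$ is a section of $\Omega^1_Y(K_Y+L)$ away from the $C_j$, so it gives an element of $I$. We claim that it lies in the kernel of the restriction map
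$$\rho\colon I\to(\Omega^1_\Ga\otimes\M)|_\Theta\cong\OO_\Theta .$$
Take coordinates $(v,w)$ with $\Ga=\{w=0\}$, and let $k=1$ or $2$ be the length of $\Theta$ at the origin. A chart along the last exceptional curve is given by $w=v^{2k}w'$. In it the form $a\,dv+b\,dw$ becomes
$$(a+2kv^{2k-1}w'b)\,dv+v^{2k}b\,dw',$$
and this must be divisible by $v^k$. So $v^k$ divides $a(v,0)$, as claimed.

\step3{The map $\rho$ is surjective.}
Let $t$ be a local coordinate on $C$, and let $\Theta'\subset\Theta$ be the subscheme where $dt|_\Ga$ vanishes. The first term of \eqref{seq} maps onto the ideal of $\Theta'$, and the induced map $H^0(\OO_{\pp^1}(1))\to\OO_{\Theta'}$ is the restriction. So $\rho$ is surjective unless $\Theta'=\Theta$ and $\Theta$ lies in a fibre.

In that case a component $A$ of a fibre of $Y_0$ passes through at least three of the $x_i$. By \eqref{B0} its strict transform $A'$ satisfies $B_0A'\le8-9$, so $A'$ is a component of $B_0$. Since $B_0$ does not meet the $C_j$, the curve $A$ is a smooth fibre. Since $A'^2$ is even, $A$ passes through all four points. The corresponding fibre of $Y$ is $A'+C_1+C_2+2E_2+2E_4$, and it gives a fifth double fibre of $f$. This contradiction proves \eqref{goal}.
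\end{proof}

\begin{proof}[Proof of Theorem \ref{deform}]
The surfaces with $\deg\fie=4$ form a connected component by \cite{MP1}. Those with $\deg\fie=2$ and five double fibres form a union of connected components by Theorem \ref{criterion}.

Suppose that $\deg\fie=2$ and that there are four double fibres. By Proposition \ref{vanishing}, $\si$ acts trivially on the Kuranishi space, so it extends to all small deformations of $S$. The vanishing of $H^0(2K_S)^-$ is an open condition, so these deformations have non birational bicanonical map. Thus the locus where $\fie$ is not birational is open in $\MM$. It is also closed, because $|2K_S|$ is always free and birationality is open in a family of morphisms.
\end{proof}

\section{The examples}\label{examples}

\noindent{\bf Example 1:} In Construction I the three sections $q_j(z)q_j(x)$ have no common zero. For general $c$ the branch curve is therefore smooth and misses the fixed points of $\iota$. No other non trivial element of $G$ has fixed points on $C\times E$, and $\iota$ acts as $-1$ on the fibres of $\LL$ at its fixed points. So $G$ acts freely on the double cover $\wt X$.

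The double cover formulae give $K^2_{\wt X}=48$ and $\chi(\OO_{\wt X})=8$. Since the branch curve is smooth and ample, $\pi_1(\wt X)=\pi_1(C\times E)$ (\cite{Co}). Hence $X=\wt X/G$ has ample canonical class, $K^2=6$ and $p_g=q=0$. The map $X\to C/G$ has five double fibres, and $N=\Z^2$.

The parameters are the five points, the curve $E$ with a basis of $E[2]$, and $c$. They vary in an irreducible unirational family of dimension $2+1+2=5$. By the proof of Proposition \ref{typeI}, the surface determines them up to finitely many choices.

\bigskip
\noindent{\bf Example 2:} By \cite[Table 2]{BCGP} there are surfaces $(C_1\times C_2)/G$ with two nodes, $p_g=0$ and $K^2=6$, where $g(C_1)=3$, the cover $C_2\to C_2/G$ has branching indices $(2,2,2,2,4)$, and
\begin{itemize}
\item[(a)] $G=D_4\times\Z_2$ and $H_1=\Z_2^2\times\Z_4^2$; or
\item[(b)] $G=\mathfrak S_4\times\Z_2$, $H_1=\Z_2^3\times\Z_4$, and $\pi_1$ contains a surface group of genus 2 with finite index.
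\end{itemize}
Consider the fibration of the minimal resolution over $C_2/G$. An involution of $C_1$ with fixed points has at least four of them, and there are only two nodes. So the fibres over the points of index 2 are double. The components of the fibre over the point of index 4 have multiplicities 4 and 2. Hence there are five double fibres.

The abelianization of $\T$ is $\Z_2^4$. In case (a) we thus have $|\overline N|>2$, and the surface belongs to the family of Example 1. In case (b) the first homology group is different and $\overline N\ne1$, so $|\overline N|=2$ by Proposition \ref{typeI}. A finitely generated normal subgroup of infinite index in a surface group of genus 2 is trivial. So in case (b) $N$ is finite, and $N=\overline N=\Z_2$ by residual finiteness.

By Proposition \ref{typeII}, the open set of admissible parameters in Construction II is therefore not empty. These parameters are $\nu$, $r$ and the zero of $Q$. Up to isomorphism they vary in an irreducible unirational family of dimension $7+1+1-6=3$. They are determined up to finitely many choices by $p_1,\dots,p_5$ and the zero of the discriminant of $Q$, hence by the surface.

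\bigskip
\noindent{\bf Example 3:} We obtain surfaces of type III by smoothing a family of binary octics over a reducible orbifold curve. The tool is the deformation theory of twisted stable maps (\cite{AV}, \cite{AGV}).

Let $\X$ be the stack of pairs $(P,B)$ of the following kind. The curve $P$ is a line or a union of two lines meeting at a node. The divisor $B$ has degree 8, lies in the smooth locus and has multiplicities at most 2. If $P$ is reducible, $B$ has degree 4 on each component. Then $\X$ is a smooth Deligne--Mumford stack of dimension 5, open in the stack of stable rational curves with a divisor of weight $\frac12$. The reducible curves form a smooth divisor $\Xi$.

For a family $h\colon(P,B)\to\CC$ over a complete curve, with relative dualizing sheaf $\omega$, write $\OO(B)=\omega^{-4}\otimes h^*\mathcal A$. Set $a:=\deg\mathcal A$ and $\xi:=\deg\Xi=-\omega^2$. Riemann--Roch gives $\deg h_*\omega^{-k}=-k(k+1)\xi/2$. The bundle $T_\X(-\log\Xi)$ is the quotient of $h_*\OO_B(B)$ by $h_*\omega^{-1}$, so
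\begin{equation}\label{degT}
\deg T_\X=(9a-10\xi)+\xi+\xi=9a-8\xi .
\end{equation}

\step1{The degenerate family.}
Consider the curve of bidegree $(8,3)$ in $\pp^1_x\times\pp^1_w$ given by
$$(x-w)(x^3-1)\,q(x,w)=0,\qquad q:=8(1-wx^2)^2+x(x-w)^2 .$$
It is invariant under $(x,w)\mapsto(\zeta x,\zeta w)$, where $\zeta^3=1$. We have $q(w,w)=8(1-w^3)^2$ and $q(1,w)=9(1-w)^2$. Writing $q=\sum a_ix^i$, the invariant $12a_0a_4-3a_1a_3+a_2^2$ equals $1089w^2$. So for $w\ne0,\infty$ and $w^3\ne1$ the octic has at most double roots.

For $w=1$ we have $q=(x-1)^2(8x^2+17x+8)$. In the coordinates $x'=x-1$, $w'=w-1$ the tangent cone of the curve at $(1,1)$ is
$$x'(x'-w')(11x'^2+10x'w'+3w'^2)=0 .$$
So the three points $(\zeta,\zeta)$ are ordinary quadruple points, transverse to the fibres. Blowing them up we obtain a map $\CC_0:=[\pp^1_w/\Z_3]\to\X$ with $a=\xi=1$. We mark the point $w=1$.

At $w=0$ and $w=\infty$ the octics are $x(x^3-1)(x^3+8)$ and $x(x^3-1)(8x^3+1)$, each with a root at $\infty$. Both are the vertices of a cube, whose automorphism group is $\mathfrak S_4$. At $w=\infty$ the two inscribed tetrahedra are
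\begin{equation}\label{tetra}
\{0\}\cup\{x^3=1\}\qquad\text{and}\qquad\{\infty\}\cup\{8x^3=-1\}.
\end{equation}

At $w=0$ we attach an orbifold line $\CC_1$ of type $(2,2,3)$, and at $w=\infty$ one, $\CC_2$, of type $(2,2,2,3)$. Both carry the cube as a locally constant family. The monodromies at the points of order 2 are $(12),(23)$ on $\CC_1$, and $(12)(34),(12),(23)$ on $\CC_2$. The last three elements generate $\mathfrak S_4$. All elements of order 3 in $\mathfrak S_4$ are conjugate, so the families can be glued along balanced nodes. The result is a twisted stable map $\mu\colon\CC\to\X$ of genus 0, with five marked points of order 2 and one ordinary marked point.

\step2{The family can be smoothed.}
Let $\mathcal K$ be the germ of the space of deformations of $(\CC,\mu)$ in which the ordinary marked point maps to $\Xi$. Let $\mathcal D$ be the deformation space of the pointed twisted curve, which is smooth of dimension 3. The relative deformations and obstructions of $\mu$ lie in $H^0(\mu^*T_\X)$ and $H^1(\mu^*T_\X)$, and the condition at the marked point is one equation. So $\dim\mathcal K\ge3+\chi(\mu^*T_\X)-1$.

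An involution in $\mathfrak S_4$ fixes no vertex of the cube. So it has four minus signs on $H^0(\OO_B(B))$ and two on $H^0(T_{\pp^1})$, hence two on $T_\X$. Formula \eqref{RR} also holds on $\CC$ (\cite[\S 7.2]{AGV}), and with \eqref{degT} it gives $\chi(\mu^*T_\X)=5+1-5=1$. Hence $\dim\mathcal K\ge3$.

We show that the central fibre of $\mathcal K\to\mathcal D$ is a point. Deform $\mu$ with fixed domain. The coarse space of reduced octics on $\pp^1$ is affine, so the family stays locally constant on $\CC_1$ and $\CC_2$. On $\CC_2$ it keeps its monodromy $\mathfrak S_4$, so it is still the cube.

On $\CC_0$ the map still meets $\Xi$ only at $w=1$, and transversally. The equivariant bundle $\pp^1_x\times\pp^1_w$ is rigid. So, after rescaling $x$, the family comes from an invariant curve of bidegree $(8,3)$ with quadruple points at the $(\zeta,\zeta)$. By B\'ezout's theorem this curve contains $x=w$ and $x^3=1$. The residual curve is a combination of $1,x^3,x^2w,xw^2,x^4w^2$ that is singular at $(1,1)$, so its equation is
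$$\lambda(1-wx^2)^2+x(x-w)^2=0 .$$
The octic at $w=\infty$ is $x(x^3-1)(\lambda x^3+1)$, which is a cube for only finitely many $\lambda$. So $\lambda=8$, and $\mu$ has not moved.

It follows that $\mathcal K\to\mathcal D$ is finite and surjective. We obtain families $(P,B)\to\B$ with $a=\xi=1$, where $\B$ is a line with five points of order 2. They depend on three moduli.

\step3{The surfaces.}
At each $p_i$ the stabilizer acts on the fibre of $P$ without fixed points on $B$. So the signs of $\mathcal A$ are plus, and $\mathcal A=K_\B^2$. Let $X$ be the double cover of $P$ branched on $B$ and defined by $\omega^{-2}\otimes K_\B$. This line bundle has sign minus at the fixed points, so the stabilizers act freely on the double cover. The curve $B$ has at most double points. Hence $X$ is a surface with at most rational double points, and it has a genus 3 fibration $f$ with five double fibres.

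The class $K_f$ is the pull back of $\omega^{-1}\otimes K_\B$, so it is relatively ample. Since $\deg K_\B>0$, the minimal resolution $S$ is minimal of general type. We find
$$K_S^2=2(-1+4)=6,\qquad\deg f_*K_f=-1+\tfrac32=\tfrac12,\qquad\chi(\OO_S)=1 .$$

The non zero elements of $H^1(F,\Z_2)$ correspond to the partitions of the eight Weierstrass points into two non empty sets of even order. The monodromy of $f$ on these points contains the monodromies over $\CC_2$ and over $\CC_0$. The first is the rotation group of the cube, which preserves only the partition \eqref{tetra}. The second fixes the root $x=w$, which is $\infty$ at $w=\infty$. It is transitive on the roots of $q$, because $q$ is irreducible, $x$ not being a square. At $w=\infty$ these are the roots of $x(8x^3+1)$, and they meet both tetrahedra. So the partition \eqref{tetra} is not preserved, and $H^1(F,\Z_2)$ has no non zero invariant element.

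Consequently the kernel of $H_1(S,\Z)\to\Z_2^4$, which is the image of $H_1(F,\Z)$, is finite of odd order. So $p_g(S)=q(S)=0$, and $S$ lies in neither of the families of Examples 1 and 2. By Propositions \ref{typeI} and \ref{typeII}, $\overline N$ is trivial.

\begin{proof}[Proof of Theorem \ref{types}]
If $\overline N$ is trivial, then $\pi_1^{\rm alg}(S)$ is the profinite completion of $\T$, and so $H_1(S,\Z)=\Z_2^4$. This case occurs by Example 3. Otherwise $S$ is given by Construction I or II, by Propositions \ref{typeI} and \ref{typeII}. Each construction yields one irreducible unirational family, whose dimension, group $N$ and first homology were found in Examples 1 and 2. By Theorem \ref{criterion}, membership in either family depends only on the fundamental group. So each of them is a connected component of $\MM$.
\end{proof}

\end{document}
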